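\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Proj}{{\mathbb P}}
\newcommand{\bt}{{\boldsymbol t}}
\newcommand{\bY}{{\mathbf Y}}
\newcommand{\ft}{{\mathfrak t}}
\newcommand{\mF}{{\mathcal F}}
\newcommand{\mC}{{\mathcal C}}
\newcommand{\mH}{{\mathcal H}}
\newcommand{\mV}{{\mathcal V}}
\newcommand{\sN}{{\mathsf N}}
\newcommand{\se}{{\mathsf e}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\diag}{\operatorname{diag}}
\def\corr#1{\left\langle{#1}\right\rangle}

\begin{document}

\title{Analytic continuation of equivariant Gromov-Witten potentials}
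\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a smooth projective variety with a torus action with isolated fixed points, we prove that the equivariant descendant Gromov-Witten potentials of all genera have no natural boundary in canonical coordinates. For every regular equivariant parameter, they continue meromorphically along every staircase path that avoids an explicit, in general dense, family of hyperplanes. We also show that the same statement for arbitrary paths, the Painlev\'e property, is false for $\Proj^2$.
\end{abstract}
\maketitle

\section{Introduction}
Let a torus $T$ with Lie algebra $\ft_\C$ act on a smooth projective variety $X$ with finitely many fixed points, labelled $1,\dots,N$. Write $w_{p,i}$ for the tangent weights at $p$. Fix a homogeneous basis $\gamma_1,\dots,\gamma_N$ of $H^*_T(X,\C)$ over $\C[\ft_\C]$, and let $\omega$ be the equivariant first Chern class of an ample linearized line bundle. The \emph{genus-$g$ descendant potential} is
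\[
\mF_g(\bt,a;Q)=\sum_{n,d}\corr{\bt(\psi),\dots,\bt(\psi)}^T_{g,n,d}(a)\,\frac{Q^d}{n!},
\qquad \bt(z)=\sum_{k\ge0}\bt_kz^k,
\]
where $\bt_k=\sum_it_{k,i}\gamma_i$ and $a\in\ft_\C$. When the $1$-dimensional orbits are also isolated (the GKM case), Iritani \cite{Ir26} proved that $\mF_g$ converges on a small polydisc depending on $g$. We study how far the resulting function extends.

Call $a$ \emph{regular} if all $w_{p,i}(a)$ are non-zero. Restriction to the fixed points then identifies the cohomology at $a$ with $\C^N$. The big quantum product $\star_\tau$ has canonical coordinates $u_p=\tau|_p+O(Q)$. We write $Q^d=e^{\corr{\log Q,d}}$ with $\log Q\in H^2_T(X,\C)$, fix logarithms of the weights, and put
\begin{equation}\label{eq:U}
U_p=u_p+(\log Q)|_p(a)-\sum_iw_{p,i}(a)\bigl(\log w_{p,i}(a)-1\bigr).
\end{equation}
Define $M_k^*(\tau)$ by $(M_k^*\alpha,\beta)=\sum_{n,d}\corr{\alpha\psi^{k-1},\beta,\tau,\dots,\tau}^T_{0,n+2,d}Q^d/n!$. Through the standard substitution
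\begin{equation}\label{eq:t0}
\bt_0=\tau-\sum_{k\ge1}M^*_k(\tau)\,\bt_k,
\end{equation}
$\mF_g$ becomes a function of $U$ and $\bt_+=(\bt_1,\bt_2,\dots)$. Set
\begin{align*}
L_a&=\{2\pi i\chi(a)\mid \chi \text{ is a character of }T\}\subset\C,\\
\mC_a&=\{U\in\C^N\mid U_p-U_q\notin L_a\text{ for all }p\ne q\}.
\end{align*}
If $\dim T\ge3$, the countable group $L_a$ is dense in $\C$ for almost every $a$. A \emph{staircase path} is a finite concatenation of segments $[U,U+v\mathbf x]$ with $v\in\C$ and $\mathbf x\in\R^N$. For instance, any polygonal path along which one coordinate moves at a time is a staircase path.

\begin{theorem}\label{thm:main}
Let $X$ be a smooth projective variety with a torus action whose fixed points are isolated.
\begin{itemize}
\item[(1)] There are constants $C,r>0$ independent of $g$, and constants $C_g$, such that
\[
\left|\corr{\gamma_{h_1}\psi^{k_1},\dots,\gamma_{h_n}\psi^{k_n}}^T_{g,n,d}(a)\right|
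\le C_g\,C^{n+\corr{\omega,d}}\,2^{-\sum k_i}\,n!
\]
for $|a|\le r$. All $\mF_g$ converge absolutely on the polydisc $|a|\le r$, $|Q^d|\le r^{\corr{\omega,d}}$, $|t_{k,i}|\le r$.
\item[(2)] Let $a$ be any regular parameter and let $\log Q=\omega\log Q_0$ with $Q_0\ne0$ small. Then $U$ is a coordinate system near $\tau=0$. The functions $\tau$, $\mF_0$, $d\mF_1$ and $\mF_g$ $(g\ge2)$ continue meromorphically along every staircase path in $\mC_a$ that starts in this chart. The continuation is global in the descendant variables: $\bt_+$ may range over the whole Banach space $\{\sum_k|\bt_k|\rho^k<\infty\}$, for any $\rho>\max|w_{p,i}(a)|$.
\end{itemize}
\end{theorem}

Every continuous path in $\C^N$ is a uniform limit of staircase paths in $\mC_a$. In this sense the potentials have no natural boundary. It is natural to expect continuation along \emph{every} path in $\mC_a$, which would be the equivariant form of the Painlev\'e property. This is false.

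\begin{theorem}\label{thm:P2}
Let $X=\Proj^2$ with its $2$-dimensional torus, and write the tangent weights at $a$ as $\lambda_p-\lambda_q$. Suppose that $(\lambda_3-\lambda_2)/(\lambda_2-\lambda_1)$ is real and irrational. For suitable small $Q_0$ there is a path $[0,1]\to\mC_a$ of finite length, starting at $\tau=0$, such that $\tau(U)$ continues meromorphically along $[0,1)$ but not to the endpoint. The final value of $U_1-U_2$ can be any point of a certain line segment that does not belong to $L_a$.
\end{theorem}

We use shift operators to show that the poles of the fundamental solution are periodic. This leads to a Riemann-Hilbert problem whose jumps are Dirichlet series with exponents in $L_a$. One step of a staircase requires only finitely many rearrangements of the jumps. Along the path of Theorem \ref{thm:P2}, the rearrangements run the Euclidean algorithm on the weights and never stop.

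\begin{remark}
(1) Theorem \ref{thm:main}(1) contains the main theorem of \cite{Ir26}. It is a by-product of the proof of (2), and its last step is the homogeneity argument of that paper. Genus-zero convergence is due to Milanov \cite{Mi26} for GKM manifolds and to Li, Liu, Yu and Zhang \cite{LLYZ} for $G/P$. Coates and Iritani \cite{CI} obtained a non-equivariant radius independent of $g$ from Givental's formula, assuming genus-zero convergence and semisimplicity. These results concern a neighbourhood of the large radius limit.

(2) For GKM manifolds, Milanov \cite{Mi26} showed that the Gamma class cancels the poles of the $J$-function, and he found the exponents \eqref{eq:U}. Proposition \ref{prop:N} replaces this cancellation when the orbits are not isolated. The Stokes data of the small equivariant quantum differential equation of $\Proj^n$ were computed in \cite{TV,CV}.

(3) Semisimple Frobenius manifolds with an Euler field have the Painlev\'e property \cite{Du,Mi17}, and Lemma \ref{lem:factor} follows the classical proof. For fixed $a\ne0$ the Euler field is lost and there are in general infinitely many Stokes rays. Our treatment of them is modelled on the wall-crossing formalism of Kontsevich and Soibelman \cite{KS}. The Euclidean algorithm plays a similar role in the work of Karlovich and Spitkovsky on almost periodic matrices; see \cite{BKS}.

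(4) Irrationality is needed in Theorem \ref{thm:P2}. If $L_a$ is discrete, then $\mC_a$ is open. Staircase paths from the centre of a polydisc fill it continuously, so in that case Theorem \ref{thm:main}(2) gives continuation along all paths in $\mC_a$.

(5) We do not treat continuation at non-regular $a$. We also do not decide whether continuation is possible along every straight segment in $\mC_a$.
\end{remark}

\section{Poles of the fundamental solution}
We write operators as $N\times N$ matrices by restricting to the fixed points, with matrix units $E_{pq}$. A cohomology class acts as a diagonal matrix. Put $\tau_p=\tau|_p$, $\mu_p=\omega|_p$ and $\se=\diag(\prod_iw_{p,i})$. The letter $w$ always denotes a tangent weight.

\subsection{The fundamental solution}
Let $M(\tau,z)$ be the adjoint of $I+\sum_{k\ge1}M_k^*z^{-k}$. Then $M1=1+\tau/z+O(z^{-2})$ and $M|_{Q=0}=e^{\tau/z}$. Moreover \cite{Gi98}, \cite[\S2]{Ir17},
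\begin{equation}\label{eq:M}
z\partial_{\tau_p}M=M(1_p\star),\quad z\partial_DM+DM=M(D\star),\quad M(z)\,\se\,M(-z)^{\top}=\se.
\end{equation}
Here $1_p$ is the $p$th basis vector, $D\in H^2_T(X,\C)$ and $\partial_DQ^d=\corr{D,d}Q^d$.

On a fixed component of the moduli space, $\psi$ equals $0$ or $-w/k$ up to a nilpotent class, for some $w$ and some $k\in\Z_{>0}$. By virtual localization \cite{GP}, the coefficients of $M$ as a series in $(\tau,Q)$ are rational in $(a,z)$. In the basis $\{\gamma_i\}$ their expansions at $z=\infty$ are polynomial in $a$. Hence, in the fixed point basis, their poles lie on $z=0$, $w+kz=0$ and $w=0$.

The following fact goes back to Givental \cite{Gi98}.

\begin{lemma}\label{lem:u}
There is a diagonal matrix $u=\tau+O(Q)$, independent of $z$, such that the coefficients of $\Phi=e^{-u/z}M$ are regular at $z=0$.
\end{lemma}
\begin{proof}
Suppose that the coefficients $\Phi_{d'}$ of $Q^{d'}$ are regular for $\corr{\omega,d'}<\corr{\omega,d}$. By the second equation of \eqref{eq:M}, $(z\corr{\omega,d}+\mu_p-\mu_q)(\Phi_d)_{pq}$ is regular. Thus $\Phi_d$ has at most a simple pole. By the first equation, $z\partial_{\tau_p}\Phi_d+[E_{pp},\Phi_d]$ is regular for every $p$. So the residue is diagonal, and adding $Q^d$ times the residue to $u$ removes the pole.
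\end{proof}

By \eqref{eq:M}, $\Phi|_{z=0}$ conjugates $(d\tau\star)$ to $du$. Hence the entries of $u$ are the canonical coordinates in \eqref{eq:U}.

\subsection{Resonant terms}
Let $m(\sigma;Q)$ be the value of $M$ at $\tau=0$, $a=\sigma$, $z=1$. Its poles lie on the locally finite arrangement $\mH$ of hyperplanes $w(\sigma)\in\Z$. With $s=1/z$ and $c_1=c_1^T(X)$, homogeneity gives
\begin{equation}\label{eq:homog}
M|_{\tau=0}=m(sa;Qs^{c_1}),\qquad (Qs^{c_1})^d=Q^ds^{\corr{c_1,d}}.
\end{equation}
Call a monomial $Q^dE_{pq}$ \emph{resonant} at a regular point $\sigma_0$ if
\[
\corr{D,d}+D|_p(\sigma_0)-D|_q(\sigma_0)=0\quad\text{for all }D\in H^2_T(X,\C).
\]
Let $P_{\sigma_0}(\sigma;Q)$ be the sum of the resonant terms of $m$. It is a finite sum. It is also unipotent, since each term of $P_{\sigma_0}-I$ satisfies $(\mu_q-\mu_p)(\sigma_0)=\corr{\omega,d}>0$.

\begin{lemma}\label{lem:P}
Put $P=P_{\sigma_0}$.
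\begin{itemize}
\item[(1)] The coefficients of $P^{-1}m$ and of its inverse are regular at $\sigma_0$.
\item[(2)] The matrix $P(\sigma;1)^{-1}e^{D(\sigma)}P(\sigma;e^D)$ is holomorphic and invertible for $\sigma$ near $\sigma_0$ and $D\in H^2_T(X,\C)$.
\end{itemize}
\end{lemma}
\begin{proof}
The derivation $\delta_D=\partial_D+[D,\cdot\,]$ multiplies $Q^dE_{pq}$ by $\corr{D,d}+D|_p-D|_q$. We have $\delta_Dm=mB_D$, where $B_D=(D\star)-D=O(Q)$ is regular at $\sigma_0$. Take $D$ so general that $\corr{D,d}\neq0$ for effective $d\ne0$, and that the eigenvalues of $\delta_D$ vanish at $\sigma_0$ only on resonant monomials.

We solve $\delta_DG=GB_D-B'G$ order by order, putting non-resonant terms into $G=I+O(Q)$ and resonant ones into $B'=O(Q)$. Both series are regular at $\sigma_0$. Since $\delta_D(mG^{-1})=mG^{-1}B'$, induction shows that $mG^{-1}$ has only resonant terms. As $G-I$ has none, $P=mG^{-1}$. This proves (1).

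By (1), $P^{-1}\delta_DP$ is regular at $\sigma_0$ for every $D$. Hence $Z(t)=e^{tD}P(\sigma;e^{tD})e^{-tD}$ has a holomorphic logarithmic derivative $Z^{-1}dZ/dt$. Integrating from $0$ to $1$ gives (2).
\end{proof}

\subsection{Removing the poles}
For a cocharacter $k$ of $T$, the intertwining property of shift operators \cite[Theorem 3.14]{Ir17} reads, at $\tau=0$ and $z=1$,
\begin{equation}\label{eq:shift}
\diag\Bigl(Q^{d_p}\prod_i\frac{\Gamma(1+w_{p,i}(\sigma))}{\Gamma(1+w_{p,i}(\sigma-k))}\Bigr)\,m(\sigma-k)=m(\sigma)\,\mathbb S_k(\sigma).
\end{equation}
Here $d_p\in H_2(X,\Z)$, and the coefficients of $\mathbb S_k$ have no poles where both $\sigma$ and $\sigma-k$ are regular.

Cut $\ft_\R$ by the kernels of the tangent weights and of the non-zero differences $\mu_p-\mu_q$. Let $\xi$ lie in an open chamber, and let the \emph{tube} be the set of $\sigma$ whose real part lies in that chamber. Call $\sigma_0$ \emph{$\xi$-positive} if $w(\sigma_0)\in\Z$ implies $w(\sigma_0)w(\xi)>0$. All points of the tube are $\xi$-positive. Call a matrix \emph{$\xi$-triangular} if its $(p,q)$ entry is $\delta_{pq}$ unless $\mu_q(\xi)>\mu_p(\xi)$.

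Let $\Gamma_\xi$ be the diagonal matrix with entries
\[
\prod_{i:\,w_{p,i}(\xi)>0}\Gamma(1+w_{p,i}(\sigma))\prod_{i:\,w_{p,i}(\xi)<0}\frac{e^{\pi iw_{p,i}(\sigma)}}{\Gamma(-w_{p,i}(\sigma))}.
\]
It is holomorphic and invertible at $\xi$-positive points. Since $2\pi ie^{\pi ix}/\Gamma(-x)=(1-e^{2\pi ix})\Gamma(1+x)$, the Gamma quotient in \eqref{eq:shift} equals $\Gamma_\xi(\sigma)\Gamma_\xi(\sigma-k)^{-1}$. We view functions on $T$ as periodic functions of $\sigma$ via $\sigma\mapsto e^{2\pi i\sigma}$, and put $f=\prod_w(1-e^{2\pi iw})\in\C[T]$.

\begin{proposition}\label{prop:N}
There is a $\xi$-triangular matrix $\sN_\xi$ with entries in $\C[T][1/f]$ such that $\sN_\xi\Gamma_\xi^{-1}P_{\sigma_0}(\sigma;1)$ is holomorphic and invertible at $\sigma_0$, for every $\xi$-positive $\sigma_0$.
\end{proposition}
\begin{proof}
Put $\tilde P_{\sigma_0}=\Gamma_\xi^{-1}P_{\sigma_0}(\sigma;1)\Gamma_\xi$. It is $\xi$-triangular when $\sigma_0$ is in the tube. Lemma \ref{lem:P}(1) and \eqref{eq:shift} give two compatibilities:
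\begin{itemize}
\item $\tilde P_{\sigma_0}^{-1}\tilde P_{\sigma_1}$ is holomorphic at $\sigma_1$ if every hyperplane of $\mH$ through $\sigma_1$ contains $\sigma_0$;
\item $\tilde P_{\sigma_0}(\sigma)^{-1}\tilde P_{\sigma_0-k}(\sigma-k)$ is holomorphic at $\sigma_0$.
\end{itemize}
Here all points are assumed $\xi$-positive. We may set $Q=1$ because only finite sums in $Q$ occur. Every point of $T$ lifts to the tube, so the $\tilde P_{\sigma_0}$ define Cousin data on $T$.

We first show that these data are algebraic at general points of $\{f=0\}$. Let $H=\{\chi=r\}$ be a hyperplane of $\mH$ meeting the tube, with $\chi$ a primitive character, and choose lattice coordinates $(\chi,\sigma')$. All very general $\sigma_0\in H$ give the same matrix $\tilde P_H$. By induction on the distance from the diagonal, there is a unique $\xi$-triangular finite sum
\[
\sN_H=I+\sum_{j\ge1}n_j(\sigma')(\chi-r)^{-j}
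\]
such that $\sN_H\tilde P_H$ has no pole along $H$. By uniqueness and the second compatibility, the $n_j$ are periodic.

The entries of $n_j$ are polynomials in the Laurent coefficients of $\tilde P_H$ along $H$. So their poles lie on the traces of the other hyperplanes of $\mH$. Away from these traces, Stirling's formula shows that they grow at most exponentially when $\re\sigma'$ is bounded. Multiply $n_j$ by a large power of those factors of $f$ that do not vanish identically on $H$. The product is entire and periodic, and it has exponential growth by the maximum principle. It is therefore a Laurent polynomial.

Now define the \emph{level} of $(p,q)$ as the number of distinct values $\mu_j(\xi)$ in $(\mu_p(\xi),\mu_q(\xi)]$. Suppose that $\sN$ has been found such that the entries of $\sN\tilde P_{\sigma_0}$ of level $<l$ are holomorphic at $\sigma_0$, for all $\sigma_0$ in the tube. An entry $(p,q)$ of level $l$, taken modulo holomorphic functions, then defines a global analytic section $\phi$ of $f^{-e}\mathcal O_T/\mathcal O_T$ for some $e$.

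At general points of $\{f=0\}$ we can compute $\phi$ from $\sN\sN_H^{-1}$, expanding $\chi-r$ in powers of $e^{2\pi i\chi}-e^{2\pi ir}$. So $\phi$ is rational there. Thus $h\phi$ is algebraic for some $h\in\C[T]$ coprime to $f$. Analytic local rings are faithfully flat over algebraic ones, so $\phi$ is algebraic. Since $T$ is affine, $\phi$ lifts to $f^{-e}\C[T]$. Subtracting the lift from $\sN_{pq}$ completes the inductive step.

Finally, let $\sigma_0$ be any $\xi$-positive point. Each hyperplane of $\mH$ through $\sigma_0$ meets the tube, so $\sN_\xi\tilde P_{\sigma_0}$ has no pole along it. Hence this matrix is holomorphic at $\sigma_0$, and its determinant is $1$.
\end{proof}

\section{A Riemann-Hilbert problem}\label{sec:RH}
We use the small norm theorem (see \cite[Chapter 8]{FIKN}) in the following form. Consider a contour made of finitely many rays and circular arcs, without self-intersections. Let $J$ be holomorphic on a neighbourhood of it that contains a sector about each ray, with $|J-I|\le\delta e^{-c|s|}$. If $\delta$ is small, the Neumann series gives a matrix $\Xi$, holomorphic off the contour, with $\Xi_+=J\Xi_-$ and $\Xi(\infty)=I$. It is holomorphic in parameters, and $\Xi-I=O(\delta)$ away from the endpoints of the contour. Its pieces extend to slightly larger sectors and share one asymptotic expansion in $s^{-1}$, uniformly in parameters.

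Fix a regular $a$. We replace $T$ by the smallest subtorus whose Lie algebra contains $a$. This does not change the fixed points, and it makes $\chi\mapsto\chi(a)$ injective on characters. The set
\[
\Sigma=\{s\ne0\mid w(a)s\in\Z\text{ for some }w\}
\]
lies on finitely many rays $\arg s=\theta_j$. For a small generic $\eta>0$, each $\xi_j=\re(e^{i(\theta_j+\eta)}a)$ lies in an open chamber. Choose disjoint closed truncated sectors $V_j=\{|\arg s-\theta_j|\le\epsilon,\ |s|\ge\epsilon\}$ whose interiors cover $\Sigma$, so narrow that $\re(e^{i\eta}sa)$ stays in the chamber of $\xi_j$ on $V_j$. Then $sa$ is $\xi_j$-positive for $s\in V_j$. These choices remain valid when $a$ varies in a small ball $B$.

For $|\arg x|<\pi$ put $b(x)=\Gamma(1+x)/(\sqrt{2\pi x}\,x^xe^{-x})$. Then
\begin{equation}\label{eq:refl}
b(x)b(-x)=(1-e^{\pm2\pi ix})^{-1}\qquad(\pm\im x>0),
\end{equation}
and both $b(x)$ and $b(-x)^{-1}$ are asymptotic to Stirling's series. Let $\mathbf b(s)=\diag(\prod_ib(w_{p,i}(a)s))$ and let $\hat{\mathbf b}$ be its asymptotic series. Define $\mathbf b_j$ in the same way, using $b(-ws)^{-1}$ in place of $b(ws)$ when $w(\xi_j)<0$. On $V_j$ we have
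\[
\Gamma_{\xi_j}(sa)^{-1}s^{c_1(a)s}e^{s(\log Q)(a)}e^{su}=s^{-\dim X/2}\,\Delta_j^{-1}e^{sU}\mathbf b_j^{-1},
\]
where $\Delta_j$ is diagonal with entries of the form $ce^{\ell s}$, $c\in\C^\times$, $\ell\in L_a$. Put
\[
\sN_j=\Delta_j\sN_{\xi_j}(sa)\Delta_j^{-1},\qquad J_j=\mathbf b_je^{-sU}\sN_je^{sU}\mathbf b_j^{-1}.
\]

\begin{proposition}\label{prop:conv}
Let $\log Q=D+\omega\log Q_0$, with $D$ in a bounded subset of $H^2_T(X,\C)$. As a series in $(u,Q_0)$, $\Phi$ converges near $0$, uniformly in $D$ and $a\in B$. Its sum is meromorphic in $s\in\C$ with poles in $\Sigma$, and $J_j\Phi$ is holomorphic on $V_j$. The matrix $\Phi$ at a fixed positive distance from $\Sigma$, and the matrix $J_j\Phi$ on $V_j$, have the same asymptotic expansion as $s\to\infty$. Its coefficients are the sums of the Taylor coefficients of $\Phi$ at $z=0$, and these all converge on the same neighbourhood.
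\end{proposition}
\begin{proof}
Write $\log Q_0=-e^{i\eta}\zeta$ with $|\im\zeta|<7$ and $\re\zeta$ large. These values of $Q_0$ cover a punctured disc. Since $\sN_j$ is $\xi_j$-triangular,
\[
|J_j-I|\le C_c\exp\bigl((C-c'\re\zeta)|s|\bigr)
\]
at distance $\ge c$ from $\Sigma$, on a sector slightly larger than $V_j$. Here $C,c'>0$ do not depend on $c$.

Solve $\Xi_{\rm in}=J_j\Xi_{\rm out}$ on $\bigcup_j\partial V_j$ by the small norm theorem. Put $\Psi=\Xi_{\rm out}(s)\Xi_{\rm out}(0)^{-1}$ and continue it into $V_j$ by the jump relation. Then:
\begin{itemize}
\item[(i)] $\Psi$ is meromorphic with poles in $\Sigma$, $\Psi(0)=I$ and $\det\Psi=1$;
\item[(ii)] for each $c>0$, $\Psi$ is bounded at distance $\ge c$ from $\Sigma$, uniformly in the parameters;
\item[(iii)] $P_{s_0a}(sa;Qs^{c_1})^{-1}e^{su}\Psi$ is holomorphic at each $s_0\in\Sigma$.
\end{itemize}
Indeed, (iii) is equivalent to the holomorphy of $J_j\Psi$, by Proposition \ref{prop:N} and by Lemma \ref{lem:P}(2) applied to the class $\log Q+c_1\log s$.

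These properties determine $\Psi$. If $\Psi'$ also has them, then $\Psi^{-1}\Psi'$ is entire and bounded outside the $c$-neighbourhood of $\Sigma$. For small $c$ the components of that neighbourhood are bounded, so $\Psi^{-1}\Psi'=I$ by the maximum principle and Liouville's theorem. Properties (i)--(iii) involve $Q_0$ but not its logarithm. Hence $\Psi$ is single-valued in $Q_0$, and by (ii) it extends holomorphically to $Q_0=0$.

The formal series $\Phi$ equals $I$ at $s=0$, and its coefficients are rational in $s$ and finite at $s=\infty$ by Lemma \ref{lem:u}. By \eqref{eq:M}, $(M|_{\tau=0})^{-1}M$ has coefficients polynomial in $s$. So by \eqref{eq:homog} and Lemma \ref{lem:P}(1), the matrix in (iii), formed with $\Phi$, is regular at $s_0$ and has a regular inverse. The Taylor coefficients of $\Phi^{-1}\Psi$ in $(u,Q_0)$ are therefore entire and bounded. Thus $\Phi=\Psi$. The assertions on asymptotics follow from those for $\Xi$ and Cauchy's estimates.
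\end{proof}

Since $\tau=u+\partial_s\Phi(0)1=u+O(Q_0)$, the change of variables between $\tau$ and $u$ is convergent and invertible near the origin.

\section{Continuation along staircase paths}
\subsection{Frame systems}
Fix $a$ and $Q$, and write $L=L_a$. A matrix function has a \emph{Dirichlet expansion} in the direction $\theta$ if, for every $h>0$, it equals a finite sum of terms $cE_{pq}e^{-\ell s}$ ($\ell\in L$) plus $O(e^{-h|s|})$ on some sector about $\arg s=\theta$. The terms of the expansion are uniquely determined. At a point $U\in\C^N$, such a term has \emph{exponent} $Z=U_p-U_q+\ell$ and \emph{rate} $\re(Ze^{i\theta})$. Exponents add under multiplication, and only finitely many terms have rate below a given bound.

A \emph{frame system} $\bY$ consists of finitely many cyclically ordered directions $\theta_j$ and invertible holomorphic matrices $Y_j(s)$, defined for large $|s|$ on sectors slightly larger than $[\theta_j,\theta_{j+1}]$. We require each \emph{jump} $K_j=Y_jY_{j-1}^{-1}$ to have a Dirichlet expansion in the direction $\theta_j$. The system is \emph{adapted} to $U$ if all terms of all $K_j-I$ have positive rate at $U$. The set $\mV(\bY)$ of such $U$ is open and convex.

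A \emph{solution} at $U$ is an entire function $S\colon\C\to GL_N(\C)$ with $S(0)=I$ such that $e^{-sU}Y_jS$ and its inverse are bounded as $s\to\infty$ in each closed sector. By Liouville's theorem there is at most one.

\begin{lemma}\label{lem:factor}
Suppose that a solution exists at one point of $\mV(\bY)$. Then it exists outside a hypersurface and is meromorphic in $U\in\mV(\bY)$. The matrices $e^{-sU}Y_jS$ have a common asymptotic expansion $R=\sum_{k\ge0}R_k(U)s^{-k}$ with meromorphic coefficients. Moreover $dS=sS\Omega$ for a $1$-form $\Omega$ independent of $s$.
\end{lemma}
\begin{proof}
On a relatively compact convex open subset of $\mV(\bY)$, the matrices $e^{-sU}K_je^{sU}-I$ decay exponentially and uniformly in sectors about the rays. Apply the small norm theorem to the far parts of the rays, obtaining $\Xi_j=e^{-sU}K_je^{sU}\Xi_{j-1}$. Then $G=\Xi_j^{-1}e^{-sU}Y_j$ is independent of $j$, and it is holomorphic and invertible for large $|s|$.

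Now $S$ is a solution exactly when $GS$ is holomorphic and invertible at $s=\infty$. This Birkhoff factorization exists if and only if the Toeplitz operator of $G$ on a large circle is invertible, and the factors are obtained from the inverse of that operator. The analytic Fredholm theorem gives the first two assertions.

Finally, with $F=e^{-sU}Y_jS$ we have $S^{-1}dS=sF^{-1}(dU)F+F^{-1}dF$. This is entire in $s$, is $O(s)$ at infinity, and vanishes at $s=0$.
\end{proof}

\begin{lemma}\label{lem:start}
Let $U^0$ be a point of the chart given by Proposition \ref{prop:conv}. There is a frame system adapted to $U^0$ whose solution near $U^0$ is $S=M(U^0)^{-1}M(U)$, with $R=\hat{\mathbf b}^{-1}\Phi$.
\end{lemma}
\begin{proof}
At $U^0$, take $\sN_je^{sU}\mathbf b_j^{-1}\Phi$ on the sector $V_j$, and $e^{sU}\mathbf b^{-1}\Phi$ between these sectors. The jumps are $(\sN_j\mathbf b_j^{-1}\mathbf b)^{\pm1}$. By \eqref{eq:refl}, their entries are restrictions of elements of $\C[T][1/f]$, so geometric series give Dirichlet expansions. After conjugation by $e^{-sU}$ the jumps tend to $I$ exponentially, so all rates are positive.

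Each frame is the product of a matrix independent of $\tau$ with $M$. Multiplying it by $M(U^0)^{-1}M(U)$, which is entire by \eqref{eq:M}, therefore gives the corresponding frame at $U$. Proposition \ref{prop:conv} now gives the required asymptotics.
\end{proof}

\subsection{Moving the jumps}
Call two systems adapted to $U$ \emph{equivalent at $U$} if $e^{-sU'}Y'Y^{-1}e^{sU'}$ tends to $I$ exponentially on each closed sector of their common subdivision, for all $U'$ near $U$. Such systems have the same $S$ and $R$ near $U$. The next lemma is the main step, and it makes no assumption on the group $L$.

\begin{lemma}\label{lem:sweep}
Let $\bY$ be adapted to $U$, and suppose that $[U,U+v\mathbf x]\subset\mC_a$ with $v\in\C$, $\mathbf x\in\R^N$. Then $\bY$ is equivalent at $U$ to a system adapted to every point of this segment.
\end{lemma}
\begin{proof}
After rotating the planes of $s$ and $U$ and rescaling $\mathbf x$, we may assume $v=1$. We add the directions $\pm\pi/2$, with trivial jumps, if they are absent. Exponents and rates are taken at $U$. Fix $h>2\max|x_p|$ and call a term \emph{light} if its rate is less than $h$. Write $\equiv$ for equality of light terms.

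We need the following factorization in a fixed direction. Suppose that $K-I$ has positive rates, and that its light exponents lie in $\mathcal Z_1\sqcup\mathcal Z_2$, where $\mathcal Z_1$, $\mathcal Z_2$ and their union are closed under addition. Then $K\equiv A_1A_2$, where $A_i-I$ is a finite sum of terms of positive rate with exponents in $\mathcal Z_i$. To see this, start with $A_i=I$. Split the light part of $A_1^{-1}KA_2^{-1}-I$ as $a_1+a_2$ according to the exponents, and replace $A_1,A_2$ by $A_1(I+a_1)$, $(I+a_2)A_2$. The least rate of a light term in the error at least doubles, so the process terminates.

Number the directions of the right half-plane as $-\pi/2=\theta_0<\dots<\theta_{k+1}=\pi/2$. For $j=1,\dots,k$ in turn, write $K_j\equiv A_1A_2$ with $\mathcal Z_1=\{\im Z<0\}$ and $\mathcal Z_2=\{\im Z\ge0\}$. The terms of $A_1-I$ have positive rate at $\theta_j$ and at $\pi/2$, hence in all directions between them. So replacing $Y_j$ by $A_1^{-1}Y_j$ gives an equivalent system. It changes $K_j$ to $A_1^{-1}K_j\equiv A_2$ and $K_{j+1}$ to $K_{j+1}A_1$. After this sweep, all light exponents of $K_1,\dots,K_k$ satisfy $\im Z\ge0$.

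Next, for $j=k,\dots,1$ in turn, write $K_j\equiv A_1A_2$ with $\mathcal Z_1=\R$ and $\mathcal Z_2=\{\im Z>0\}$. The terms of $A_2-I$ have positive rate on $[-\pi/2,\theta_j]$. Replace $Y_{j-1}$ by $A_2Y_{j-1}$. This changes $K_j$ to $K_jA_2^{-1}\equiv A_1$ and $K_{j-1}$ to $A_2K_{j-1}$. For $j>1$, the light exponents of the latter still satisfy $\im Z\ge0$. After this sweep, all light exponents of $K_1,\dots,K_k$ are real. We treat the left half-plane in the same way.

At $U+t\mathbf x$, $0\le t\le1$, an exponent $Z$ becomes $Z+t(x_p-x_q)$. Rates in the directions $\pm\pi/2$ do not change. In the other directions, rates $\ge h$ stay positive. The remaining exponents are real. They are constant if $p=q$, and they do not vanish if $p\ne q$, because the segment lies in $\mC_a$. So they keep their signs, and their rates stay positive.
\end{proof}

\subsection{Higher genus and proof of Theorem \ref{thm:main}}
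We use Givental's formula \cite{Gi01a,Gi01b}, which holds for all semisimple theories by Teleman's classification \cite{Te}. The divisor equation and Mumford's formula for the degree-zero invariants fix its $R$-matrix to be $R(-z)^{-1}R_0$, where $R=\hat{\mathbf b}^{-1}\Phi=\sum R_kz^k$; see \cite{Gi01a} and the argument of \cite{PT}.

Put $M^*(z)=I+\sum M_k^*z^{-k}=M(-z)^{-1}$ and $\mathbf q(z)=\bt(z)-z$. Under \eqref{eq:t0}, the series $[M^*\mathbf q]_+$ has no constant term, so we can write
\[
R(-z)\,[M^*(z)\mathbf q(z)]_+=\sum_{k\ge1}y_kz^k,\qquad y_k=(y_{k,p})\in\C^N.
\]
The sum over stable graphs is then finite in each genus, and the formula says the following.
\begin{itemize}
\item For $g\ge2$, $\mF_g$ is a polynomial in the $1/y_{1,p}$ and in finitely many entries of $\se^{\pm1}$, $R_0^{-1}$, $R_k$ and $y_k$.
\item The form $d\mF_1$ is a polynomial in the same quantities, their differentials and $dU$.
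\item We have $\mF_0=\frac12\sum_{k,l}(W_{kl}\mathbf q_k,\mathbf q_l)$, where
\[
\sum_{k,l} W_{kl}z_1^{-k}z_2^{-l}=\frac{M(z_2)M^*(z_1)-I}{z_1^{-1}+z_2^{-1}}.
\]
\end{itemize}
If $M^{\pm1}$ is holomorphic on $|s|\le1/\rho$, then the $y_k$ are continuous affine functions, and $\mF_0$ is a continuous quadratic function, on the Banach space $\{\sum|\bt_k|\rho^k<\infty\}$.

We first prove (2). Start with the system of Lemma \ref{lem:start} and apply Lemma \ref{lem:sweep} to each segment of the path. Consecutive systems have the same solutions near their common vertex, and by induction a solution exists at a general point near that vertex. Lemma \ref{lem:factor} therefore continues $S$ and all $R_k$ meromorphically along the path. This continues $M=M(U^0)S$, which is holomorphic and invertible for $|s|<1/\max|w(a)|$. Hence it continues $\tau$, the $y_k$ and $\mF_0$. The $y_{1,p}$ do not vanish identically, since they equal $-1$ at $Q=0$, $\bt_+=0$. Givental's formula now gives (2).

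For (1), centre the ball $B$ of Section \ref{sec:RH} at a point where no non-zero character of the full torus vanishes, and take $\rho\ge1$ large. By Proposition \ref{prop:conv} and the implicit function theorem, \eqref{eq:t0} can be solved for $\tau$ when $|Q_0|$ and $\sum_{k\ge0}|\bt_k|\rho^k$ are small. There $R_0$ is close to $I$ and $y_{1,p}$ is close to $-1$. So $\mF_0$, $d\mF_1$ and each $\mF_g$ with $g\ge2$ are holomorphic and bounded on one domain, independent of $g$.

Apply Cauchy's estimates in $\bt$ and $Q_0$, and average over imaginary $D$ to separate the degrees. The correlator $\kappa(a)$ in (1) then satisfies
\[
\sup_B|\kappa|\le C_g\,C^{n+\corr{\omega,d}}\rho^{\sum k_i}n!.
\]
For $(g,n)=(1,0)$ we use the divisor equation.

We finish as in \cite{Ir26}. The polynomial $\kappa$ is homogeneous, and its degree $e$ satisfies $\sum k_i\le e+C'(n+\corr{\omega,d}+g+1)$. Let $a_0$ be the centre of $B$ and $\delta$ its radius. Since $\kappa(a)$ is the coefficient of $t^e$ in $\kappa(a_0+ta)$, we have $|\kappa(a)|\le(|a|/\delta)^e\sup_B|\kappa|$. Taking $|a|\le\delta/2\rho$ gives the estimate in (1). The number of effective classes of bounded degree grows polynomially, so summation gives absolute convergence for small $r$. \qed

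\section{The projective plane}
In this section we prove Theorem \ref{thm:P2}. By homogeneity and relabelling we may assume
\[
2\pi i(\lambda_2-\lambda_1)=\alpha,\qquad 2\pi i(\lambda_3-\lambda_2)=\beta,\qquad0<\alpha<\beta.
\]
Then $L=\Z\alpha+\Z\beta$ is dense in $\R$. Put $x=e^{-\alpha s}$, $y=e^{-\beta s}$ and $\nu=U_1-U_2$. Let $Q$ denote the Novikov variable of a line.

\subsection{An explicit frame system}
Let $\mathbf b_+$ be the matrix $\mathbf b_j$ attached to the direction $\pi/2$. Put $W=\se^{-1/2}e^{sU}\mathbf b_+^{-1}\Phi$ at $\tau=0$. It is meromorphic on a sector slightly larger than the upper half-plane. Consider the functions
\[
I_p=\sum_{d\in\Z}\frac{(Qs^3)^{\lambda_ps+d}}{\prod_{j=1}^3\Gamma(1+(\lambda_p-\lambda_j)s+d)}.
\]
By the mirror theorem \cite{Gi96} and \eqref{eq:refl}, the components of $W1$ are
\[
\frac{I_1}{(1-x)(1-xy)},\qquad\frac{I_2}{1-y},\qquad I_3,
\]
up to a common scalar function and factors $\pm e^{\ell s}$ with $\ell\in L$. The images under $W$ of the powers of the hyperplane class are obtained by applying $s^{-1}Q\partial_Q$.

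If $(\lambda_p-\lambda_q)s\in\Z$, then $I_p=I_q$ identically in $Q$. So the divided differences $I[1,2,3]$, $I[2,3]$, $I[3]$ with respect to the nodes $e^{2\pi i\lambda_ps}$ are holomorphic for $s\ne0$. They give an upper unitriangular matrix $\sN$, with entries in $\C[T][1/f]$, such that $\sN W$ is holomorphic. Its entry $\sN_{12}$ is $\pm e^{\ell s}/(1-x)$. Translating $U_1$ by an element of $L$ and choosing the signs in $\se^{1/2}$, we arrange $\sN_{12}=-1/(1-x)$. Put $\sN'=I+\sN_{12}E_{12}$.

Take $|Q|$ small and choose $\arg Q$ so that $0<\re\nu<\alpha$. Both $\im(U_2-U_1)$ and $\im(U_3-U_2)$ are then large and positive. Define
\[
Y=\sN W\ \text{ on }[\tfrac\pi4,\tfrac{3\pi}4],\qquad
Y=\sN'W\ \text{ on }[0,\tfrac\pi4]\text{ and }[\tfrac{3\pi}4,\pi],
\]
and define $Y$ on the lower half-plane by $Y(s)\,\se\,Y(-s)^\top=I$. On the respective sectors, $e^{-sU}\sN e^{sU}$ and $e^{-sU}\sN'e^{sU}$ tend to $I$ away from $\Sigma$. By Proposition \ref{prop:conv}, the maximum principle and \eqref{eq:M}, the solution of this system near $\tau=0$ is again $(M|_{\tau=0})^{-1}M$.

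In the four diagonal directions, the jumps differ from $I$ only off the diagonal in the third row or column. As long as $\im\nu\le1$ and $\re\nu$ is bounded, their rates tend to infinity as $Q\to0$.

The jump in the direction $0$ is $K(s)=\sN'(s)W(s)\,\se\,W(-s)^\top\sN'(-s)^\top$. The jump in the direction $\pi$ is the inverse of $K(-s)^\top$. By \eqref{eq:M} and \eqref{eq:refl},
\[
W(s)\,\se\,W(-s)^\top=\diag\Bigl(\frac1{(1-x)(1-xy)},\ \frac{1-x}{1-y},\ (1-y)(1-xy)\Bigr).
\]
Thus $K$ is block diagonal. Its $2\times2$ block is $(1-y)^{-1}(1-xy)^{-1}$ times
\begin{equation}\label{eq:K0}
\begin{pmatrix}C_1&-B\\A&C_2\end{pmatrix}
=\begin{pmatrix}1-y-xy&-(1-xy)\\x(1-xy)&(1-x)(1-xy)\end{pmatrix}.
\end{equation}
From now on only $U_1$ moves. We first move it vertically until $\nu$ is close to the real axis. The system stays adapted during this motion.

\subsection{Passing a singular point}
Suppose that $A,B,C_1,C_2$ are finite sums of exponentials $e^{-\ell s}$ with $\ell\ge0$. Suppose also that $B,C_1,C_2$ have leading term $1$, and that $A$ has leading term $e^{-\delta s}$ with $\delta>0$. The jumps in the directions $0$ and $\pi$ then have positive rates for $0<\re\nu<\delta$.

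We move the origin of the $\nu$-plane to $\delta$. This means renaming $U_1-\delta$ as $U_1$ and multiplying the first row of each frame by $e^{-\delta s}$. Then $(A,B)$ becomes $(e^{\delta s}A,e^{-\delta s}B)$, and the constant term of $K$ becomes $I+E_{21}$.

Put $G_+=I-E_{21}$ and $G_-=I-E_{12}$. We claim that the continuation from left to right along a small half-circle about the origin, in $\pm\im\nu>0$, is obtained by multiplying $Y$ by $G_\pm$ on the upper half-plane and by $(G_\pm^\top)^{-1}$ on the lower one.

To see this, perform the multiplication only on the first and third quadrants for $G_+$, and only on the second and fourth for $G_-$. The jump in the direction $0$ becomes $G_+K$ or $KG_-^\top$, which has constant term $I$. The same holds in the direction $\pi$. Each new jump in the directions $\pm\pi/2$ has one term, of rate $|\im\nu|$. So this intermediate system is adapted to all small $\nu$ with $\pm\im\nu>0$. It is equivalent to the old system where $\re\nu<0$, and to the new one where $\re\nu>0$. This proves the claim.

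The new jump is $G_\pm KG_\pm^\top$. Explicitly, after moving the origin, the two passages are
\begin{align*}
(+)\colon\ (C_1,C_2,A,B)&\mapsto(C_1,\ C_1+C_2-A+B,\ A-C_1,\ B+C_1),\\
(-)\colon\ (C_1,C_2,A,B)&\mapsto(C_1+C_2-A+B,\ C_2,\ A-C_2,\ B+C_2).
\end{align*}
We call the move of the origin, followed by one passage, a \emph{step of length $\delta$}.

After a step we may \emph{reverse}, by making three more half-turns about the origin. This multiplies the upper frames by $G_-^{-1}G_+G_-^{-1}$, whose $2\times2$ block is $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Up to the sign of a row, this just exchanges the labels $1$ and $2$, that is, $\nu$ and $-\nu$. So we obtain the same data $(C_1,C_2,A,B)$ for travel in the opposite direction.

\subsection{The Euclidean algorithm and proof of Theorem \ref{thm:P2}}
Starting from \eqref{eq:K0}, make three steps of type $(+)$. Their lengths are $\alpha,\beta,\beta$. The entry $C_1=1-y-xy$ is unchanged, while $A$ becomes successively $y$, $y+xy$ and $x+y+xy$. The resulting entries are polynomials in $x,y$ that satisfy
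\begin{equation}\label{eq:state}
A\equiv x+y\pmod{xy},\qquad B\equiv1,\quad\{C_1,C_2\}\equiv\{1,1-x\}\pmod y.
\end{equation}

Suppose that \eqref{eq:state} holds for some pair $x=e^{-\alpha's}$, $y=e^{-\beta's}$ with $0<\alpha'<\beta'$. Make the step of length $\alpha'$ that keeps the diagonal entry congruent to $1-x$, and put $y'=y/x$. Moving the origin gives $A\equiv1+y'$ and $B\equiv x$ modulo $xy'$. After the passage we therefore have
\[
A\equiv x+y',\qquad B\equiv1,\qquad\{C_1,C_2\}\equiv\{1-x,1-y'\}\pmod{xy'}.
\]
These conditions are symmetric in $x$ and $y'$. Hence \eqref{eq:state} holds again for the pair $\{\alpha',\beta'-\alpha'\}$, put in increasing order.

Since $\beta/\alpha$ is irrational, the process never stops and the pair tends to $\{0,0\}$. The lengths $\delta_1,\delta_2,\dots$ of the steps satisfy $\sum_n\delta_n=\alpha+\beta$ and $\delta_n\le\sum_{k>n}\delta_k$. We may reverse before any step. In the original coordinate, the successive origins are then
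\[
\nu_n=\alpha+2\beta\pm\delta_1\pm\dots\pm\delta_n\in L,
\]
with arbitrary signs. By always moving towards a given $\nu_*\in[\beta,2\alpha+3\beta]\setminus L$, we make $\nu_n$ converge to $\nu_*$.

Choose the half-circles so small that their radii have sum at most $1$, and choose the path to miss the countable set $L$. After the initial vertical motion, its length is bounded independently of $Q$. Each motion lowers the rates in the diagonal directions by at most its length. Each conjugation by $G_\pm$ lowers them by at most twice the radius of the half-circle. So for small $|Q|$ these rates stay positive. We obtain a path of finite length in $\mC_a$, with endpoint $U^*\in\mC_a$. By Lemma \ref{lem:factor}, $S$ and $\tau$ continue along it up to, but not including, the endpoint.

Suppose that $\tau$ continued meromorphically to a ball about $U^*$. The vectors $\partial\tau/\partial U_p$ are the idempotents of the quantum product, so they determine $\Omega=(d\tau\star)$. Thus $\Omega$ would be meromorphic on the ball. Infinitely many distinct hyperplanes $\{\nu=\nu_n\}$ accumulate at $U^*$. Hence, for some large $n$, $\Omega$ is holomorphic at a general point of $\{\nu=\nu_n\}$ near the path. By $dS=sS\Omega$, the matrix $S$ is unchanged by a small turn about the hyperplane at that point.

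On the other hand, this turn multiplies the upper frames by $G=G_-^{-1}G_+$, whose $2\times2$ block is $\left(\begin{smallmatrix}0&1\\-1&1\end{smallmatrix}\right)$. If the same $S$ solved both systems, then $e^{-sU}Ge^{sU}$ would be bounded as $s\to+\infty$. But its entries include both $e^{-s(\nu-\nu_n)}$ and $-e^{s(\nu-\nu_n)}$, and $\re\nu<\nu_n$ at the base point of the turn. This contradiction proves Theorem \ref{thm:P2}. \qed

\end{document}
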